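\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsfonts,amssymb}

\newtheorem{introtheorem}{Theorem}
\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{se}[thm]{}
\newtheorem*{remark*}{Remark}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\isomto}{\overset{\sim}{\rightarrow}}
\DeclareMathOperator{\Gal}{Gal}
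\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[$L$-series and QSM at a fixed modulus]{$L$-series and Quantum Statistical Mechanics \\ at a Fixed Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Cornelissen and Marcolli showed that a number field is characterized by the family of all its abelian $L$-series, and by its Bost--Connes system. Later work reduced the number of $L$-series needed, using characters whose ramification is chosen to suit the field. We show that one modulus serves for all number fields.

In the first part, we prove that every number field is determined by its zeta function together with a single abelian $L$-series of conductor dividing $2^{63}\infty$. For a totally real field, a character of order at most two and conductor dividing $4\infty$ is enough. For a totally complex field, the zeta function is not needed.

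In the second part, we deduce that a number field is determined by the truncation of its Bost--Connes system in which the abelianized Galois group is replaced by the finite ray class group of this modulus.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

How much ramification must one allow before the abelian extensions of a number field $\bK$ reveal its isomorphism type? We list some data that fail to determine $\bK$ (marked \textbf{N}) and some that succeed (marked \textbf{Y}).
\begin{enumerate}
\item[\textbf{(N1)}] The \textbf{Dedekind zeta function} fails (Ga{\ss}mann \cite{G}), although it succeeds in degree at most six (Perlis \cite{Perlis}).
\item[\textbf{(N2)}] The \textbf{abelianized Galois group} fails (Onabe \cite{Onabe}).
\item[\textbf{(Y1)}] The \textbf{group of all characters with their $L$-series} succeeds (Cornelissen and Marcolli \cite{CM}; see \cite{CdSLMS} for the final form). Smit \cite{Smit} showed that the characters of a given prime order even recover individual isomorphisms. Zheng \cite{Zheng} showed that ramification may be confined to any set of primes of density one.
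\item[\textbf{(Y2)}] \textbf{One well-chosen $L$-series} succeeds, for a character of any given order greater than two (de Smit and Lenstra, see \cite[Thm.\ 10.1]{CdSLMS}). So does the zeta function together with one well-chosen quadratic $L$-series (Pintonello \cite[Thm.\ 2.3.1]{Pin}; compare \cite{Sol}).
\item[\textbf{(Y3)}] The \textbf{quantum statistical mechanical system} (QSM-system) of Bost--Connes type succeeds. This is the main theorem of \cite{CM}, where isomorphisms are required to respect a ``dagger subalgebra''; see also \cite{CLMS}. Kubota and Takeishi \cite{KT} proved that the underlying $C^*$-algebra is enough.
\end{enumerate}

In \textbf{(Y1)} and \textbf{(Y3)}, infinitely many primes are allowed to ramify. In \textbf{(Y2)}, the character is built from auxiliary primes that are selected after the field is given, and the results provide no bound for its conductor that is independent of the field. We prove that the prime $2$ suffices, with an exponent that does not even depend on the degree. A character is said to be \emph{modulo $m$} if its conductor divides $m\infty$, where $\infty$ is the product of the real places.

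\begin{introtheorem}\label{main}
Every number field $\bK$ has a character $\chi$ modulo $2^{63}$, of $2$-power order, with the following property. If $\bL$ is a number field and $\chi'$ is any character of $\bL$ such that
$$ \zeta_{\bL}(s)=\zeta_{\bK}(s) \quad\text{and}\quad L_{\bL}(\chi',s)=L_{\bK}(\chi,s), $$
then $\bL\cong\bK$. More precisely, let $\bK$ have degree $n$ and $r_2$ complex places.
\begin{enumerate}
\item[\textup{(a)}] If $r_2\geq n/24$, or if $r_2\geq1$ and $n\leq 2^{15}$, one can choose $\chi$ so that the second equality alone implies $\bL\cong\bK$.
\item[\textup{(b)}] In all other cases, in particular if $\bK$ is totally real, one can choose $\chi$ modulo $4$ and of order at most two.
\end{enumerate}
\end{introtheorem}

This gives a version at finite level of each of the three main theorems of \cite{CM}. Let $C_{\bK,m}$ be the ray class group modulo $m\infty$. Let $(A_{\bK,m},\sigma_{\bK})$ be the QSM-system made from the ideals prime to $m$, with $C_{\bK,m}$ in place of the abelianized Galois group (Definition \ref{system}).

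\begin{introtheorem}\label{main2}
Let $\bK$ and $\bL$ be number fields. Let $m$ be a positive multiple of $2^{63}$, or just of $4$ if $\bK$ is totally real. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] \textup{[Field isomorphism]} $\bK\cong\bL$;
\item[\textup{(ii)}] \textup{[QSM isomorphism modulo $m$]} there is a $C^*$-algebra isomorphism $A_{\bK,m}\isomto A_{\bL,m}$ that intertwines the time evolutions;
\item[\textup{(iii)}] \textup{[Equal $L$-series modulo $m$]} the finite sets $\{L_{\bK}(\chi,s):\chi\in\widehat C_{\bK,m}\}$ and $\{L_{\bL}(\chi,s):\chi\in\widehat C_{\bL,m}\}$ are equal;
\item[\textup{(iv)}] \textup{[Reciprocity isomorphism modulo $m$]} there is a norm-preserving isomorphism between the semigroups of integral ideals prime to $m$ of $\bK$ and $\bL$ that induces an isomorphism $C_{\bK,m}\isomto C_{\bL,m}$.
\end{enumerate}
\end{introtheorem}

No subalgebra is singled out in (ii), and no group structure is involved in (iii).

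Let us outline the proofs. As in \textbf{(Y2)}, an equality of $L$-series gives two monomial structures on one Galois representation, and we want them to coincide. The difficulty is that we can no longer prescribe local components of $\chi$: a ray class group of fixed modulus depends on units and class groups that we do not control. Only two supplies of characters are at our disposal.

Real places supply quadratic characters modulo $4$. By the duality behind the theorem of Armitage and Fr\"ohlich \cite{AF}, their signatures form a binary code that contains its dual. If most embeddings are real, complex conjugation is almost diagonal for both monomial structures. A generic codeword then forces each line of one structure into the span of at most two lines of the other, and a count excludes the case of two lines.

Complex places supply $\Z_2$-extensions. Their low layers may lie in the Galois closure of $\bK$, or come from subfields. Using bounds for permutation groups, we show that this cannot account for sixty layers once there are enough complex places.

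Finally, we read off (iv) from the irreducible representations of $A_{\bK,m}$, following ideas of Takeishi \cite{T1}, \cite{T2}.

\begin{remark*}[What remains open]
We make no claim that $2^{63}$ is the least modulus that works. We do not know whether the zeta function can be omitted, with a universal modulus, for the fields in case (b). If only quadratic characters are admitted, one $L$-series is not always enough, whatever its conductor \cite[Thm.\ 3.2.2]{Pin}.
\end{remark*}

\begin{remark*}[Finite simple groups]
The classification of finite simple groups is used once, through the list of Schur multipliers. This concerns only fields in case (a) of degree greater than $2^{15}$.
\end{remark*}

\section*{Table of notations}

Number fields are subfields of $\overline{\Q}\subset\C$. A \emph{character of $\bK$} is a continuous homomorphism $G_{\bK}\to\C^*$, and its $L$-series is the primitive one. Probabilities on finite sets and on compact groups refer to the uniform measure.

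\medskip
\begin{footnotesize}
\noindent $G_{\bK}$, $G=G_{\Q}$ \dotfill absolute Galois groups\\
$c\in G$ \dotfill complex conjugation\\
$n$, $r_2$ \dotfill degree and number of complex places of $\bK$\\
$\Omega=\Omega_{\bK}$ \dotfill the transitive $G$-set of embeddings $\bK\to\overline{\Q}$\\
$x_0\in\Omega$ \dotfill the inclusion\\
$\Omega^c$ \dotfill the set of real embeddings\\
$G_x$, $\chi_x$ \dotfill stabilizer of $x=gx_0$, and its character $h\mapsto\chi(g^{-1}hg)$\\
$\widehat{A}$ \dotfill Pontrjagin dual of an abelian group $A$\\
$N(\fa)$ \dotfill absolute norm of an ideal
\end{footnotesize}

\part{$L$-SERIES OF BOUNDED CONDUCTOR}

\section{Lines in a monomial representation}

We translate an equality of $L$-series into linear algebra.

\begin{se}
A \emph{block} is a subset of $\Omega$ whose $G$-translates partition $\Omega$. The blocks through $x_0$ correspond to the subfields $\bE\subseteq\bK$: the block of $\bE$ is $G_{\bE}x_0$, and it has $[\bK:\bE]$ elements. A block is \emph{minimal} if it is minimal among blocks with more than one element. Distinct minimal blocks through $x_0$ meet only in $x_0$.

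A \emph{pair} is a block with two elements. The pairs through $x_0$ correspond to the involutions in $\Aut\bK$, so their number is zero or odd. If $B=\{x_0,y\}$ is a pair, then $G_y=G_{\bK}$, and
$$\partial_B\chi:=\chi_y/\chi$$
defines an endomorphism of the group of characters of $\bK$.
\end{se}

\begin{se}\label{lines}
The representation $W_\chi=\Ind_{G_{\bK}}^G\chi$ has a basis $(e_x)_{x\in\Omega}$ with $ge_x\in\C e_{gx}$, and $ge_x=\chi_x(g)e_x$ for $g\in G_x$. Its Artin $L$-series is $L_{\bK}(\chi,s)$. By Chebotarev's theorem, an Artin representation of $G$ is determined by almost all of its Euler factors.

Hence, if $L_{\bL}(\chi',s)=L_{\bK}(\chi,s)$, then $[\bL:\Q]=n$, and $W_\chi$ contains a line $\ell$ with stabilizer $G_{\bL}$ whose $n$ translates are linearly independent. We call $\ell$ an \emph{$\bL$-line}. Its \emph{support} $\supp\ell\subseteq\Omega$ is the set of coordinates that do not vanish on $\ell$. The support is stable under $G_{\bL}$. In particular,
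\begin{equation}\label{point}
\text{if $\supp\ell$ is a single point, then $\bL\cong\bK$.}
\end{equation}

Likewise, $\zeta_{\bL}=\zeta_{\bK}$ means that every $g\in G$ has as many fixed points on $\Omega_{\bL}$ as on $\Omega_{\bK}$. In that case, $\bK$ and $\bL$ have the same number of real embeddings.
\end{se}

Supports with two elements do occur, because the irreducible plane representation of the dihedral group of order $8$ is monomial in three ways. The next lemma limits this phenomenon.

\begin{lem}\label{pairs}
Let $B\ni x_0$ be a pair, with subfield $\bE$. There is a set $\Sigma_B$ of non-trivial characters of $\bK$, with
$$|\Sigma_B|\leq n/2-|\Aut\bE|,$$
such that the following holds for every $\chi$. If $\zeta_{\bL}=\zeta_{\bK}$, $\bL\not\cong\bK$, and $W_\chi$ has an $\bL$-line supported on a translate of $B$, then $\partial_B\chi\in\Sigma_B$.

Moreover, in any finite group of characters of $\bK$, the proportion of $\chi$ with $\partial_B\chi\notin\Sigma_B$ is at least $1/(|\Sigma_B|+1)$.
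\end{lem}

\begin{proof}
Let $\varepsilon$ be the character of $\bK/\bE$. Consider the characters $\varepsilon'$ of those quadratic extensions of $\bE$ that have zeta function $\zeta_{\bK}$ but are not isomorphic to $\bK$. Let $\Sigma_B$ consist of their restrictions to $G_{\bK}$; these are non-trivial. Each such $\varepsilon'$ satisfies $\Ind_{G_{\bE}}^G\varepsilon'\cong\Ind_{G_{\bE}}^G\varepsilon$, so it occurs in the restriction of $\Ind_{G_{\bE}}^G\varepsilon$ to $G_{\bE}$. This restriction has dimension $n/2$. It contains the sum of the $|\Aut\bE|$ conjugates of $\varepsilon$ under $\Aut\bE$, and these cut out fields isomorphic to $\bK$. The bound follows.

Let $\ell$ be a line as in the statement. After conjugating $\bL$, we may assume that $\supp\ell=B=\{x_0,y\}$. Then $\bL$ is a quadratic extension of $\bE$, with character $\varepsilon'$, say. An element $g\in G_{\bK}$ stabilizes $\ell$ exactly when $\chi(g)=\chi_y(g)$. So $\partial_B\chi$ has kernel $G_{\bK}\cap G_{\bL}$, and it is the restriction of $\varepsilon'$.

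If the image of a finite group under $\partial_B$ has order $i$, at least $\max(1,i-|\Sigma_B|)$ of its elements lie outside $\Sigma_B$. This number is at least $i/(|\Sigma_B|+1)$.
\end{proof}

\section{Signatures of quadratic characters modulo $4$}

\begin{se}
Let $X$ be the finite group of characters of the extensions $\bK(\sqrt u)$, where $u\in\bK^*$ has even valuation at all finite primes. Locally, $u$ is a unit times a square, so these are characters modulo $4$. The \emph{signature} $a_\chi\in\F_2^{\Omega^c}$ is defined by $\chi_x(c)=(-1)^{a_\chi(x)}$; it records the signs of $u$. Put
$$V:=\{a_\chi:\chi\in X\}\subseteq\F_2^{\Omega^c}.$$
We give $\F_2^{\Omega^c}$ the standard bilinear form. The next lemma is well known (cf.\ \cite{AF}, \cite{DV}).
\end{se}

\begin{lem}\label{dual}
We have $V^\perp\subseteq V$.
\end{lem}

\begin{proof}
Let $Q$ be the quotient of the idele group by the principal ideles, the squares and the finite unit ideles. It is a finite $\F_2$-vector space, and the archimedean components give a map $\F_2^{\Omega^c}\to Q$. A vector in its kernel is the sign vector of some $u\in\bK^*$ with even valuations, so it lies in $V$. Hence, for $b\in V^\perp$, the form $\langle b,\cdot\rangle$ extends to a linear form on $Q$. By class field theory, this is a character of order at most two, with signature $b$, that is unramified at all finite primes. Such a character belongs to $X$.
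\end{proof}

\begin{lem}\label{codim}
Let $\Delta_1,\dots,\Delta_t$ be disjoint subsets of $\Omega^c$ of size $e$. The vectors of $V$ that are constant on each $\Delta_i$ form a subspace of codimension at least $t\lfloor (e-1)/2\rfloor$ in $V$.
\end{lem}

\begin{proof}
Let $U$ be the space of vectors supported on $\bigcup\Delta_i$ that have even weight on each $\Delta_i$. The codimension in question is $t(e-1)-\dim(U\cap V^\perp)$. By Lemma \ref{dual}, the form vanishes on $U\cap V^\perp$, so this space has dimension at most $te/2$. If $e$ is odd, the form is non-degenerate on $U$, and the bound improves to $t(e-1)/2$.
\end{proof}

\begin{lem}\label{constant}
Let $\chi\in X$, let $\ell\subseteq W_\chi$ be an $\bL$-line, and let $g\in G$. If $c$ stabilizes $g\ell$, then $a_\chi$ is constant on $g(\supp\ell)\cap\Omega^c$. If $\zeta_{\bL}=\zeta_{\bK}$, the set of $g$ for which $c$ does not stabilize $g\ell$ has measure $2r_2/n$.
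\end{lem}

\begin{proof}
If $c$ acts on $g\ell$ by the scalar $\lambda$, then comparing coordinates gives $\chi_x(c)=\lambda$ for every real $x$ in the support of $g\ell$. For the second claim, note that the translates of $\ell$ form the $G$-set $\Omega_{\bL}$.
\end{proof}

\section{Totally real fields}

\begin{prop}\label{real}
Let $\bK$ be totally real. There is $\chi\in X$ such that $\bL\cong\bK$ whenever $\zeta_{\bL}=\zeta_{\bK}$ and $W_\chi$ has an $\bL$-line.
\end{prop}

\begin{proof}
If $n\leq6$, the zeta function already determines $\bK$ \cite{Perlis}. The same holds if $|\Aut\bK|\geq n/2$. Indeed, $G_{\bK}$ then has at most two conjugates. If $\zeta_{\bL}=\zeta_{\bK}$, the group $G_{\bL}$ lies in their union, and hence in one of them. So assume that $n\geq7$ and $|\Aut\bK|\leq n/3$.

For a block $B$, let $V_B\subseteq V$ consist of the vectors that are constant on every translate of $B$. By Lemma \ref{codim},
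\begin{equation}\label{cod}
\operatorname{codim}V_B\geq n/4\ \text{ if }|B|\geq3,\qquad \operatorname{codim}V_B\geq n/3\ \text{ if }|B|=3.
\end{equation}
Call a function on a finite transitive $G$-set \emph{primitive} if there is no minimal block on each translate of which it is constant. A primitive function cannot be constant on each translate of any set with more than one element, since the connected components of such a family of translates are blocks. On the other hand, Lemma \ref{constant} shows that
\begin{equation}\label{all}
a_\chi\text{ is constant on each translate of }\supp\ell
\end{equation}
whenever $\ell$ is an $\bL$-line and $\zeta_{\bL}=\zeta_{\bK}$.

\smallskip
\emph{Case 1: $V_B\neq V$ for every pair $B$.} By \eqref{point} and \eqref{all}, it suffices to find a primitive vector in $V$. So we must show that the proper subspaces $V_B$, for minimal blocks $B\ni x_0$, do not cover $V$. For $n=7$ there is only one of them. Let $n\geq8$, and write $\delta(U)=|U|/|V|$ for $U\subseteq V$.

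If $|B|\geq3$, then \eqref{cod} gives $\delta(V_B)\leq\frac13(|B|-1)2^{-n/4}$. So the sum of $\delta(V_B)$ over the minimal blocks through $x_0$ that are not pairs is at most
$$s_1:=\tfrac13(n-1)2^{-n/4}\leq 7/12.$$
Let $j\leq n/3-1$ be the number of pairs through $x_0$. If $j=0$, we are done. Otherwise, choose a pair $B_1\ni x_0$ for which $V_{B_1}$ is largest. For any other pair $B\ni x_0$, we have $V_B\cap V_{B_1}=V_{B'}$ for a block $B'$ with more than two elements. So \eqref{cod} gives $\operatorname{codim}V_B\geq n/8$, and these other pairs contribute at most
$$s_2:=(j-1)2^{-\lceil n/8\rceil}.$$
Any subspace $U$ satisfies $\delta(U\setminus V_{B_1})\leq\delta(U)(1-\delta(V_{B_1}))$. It is therefore enough to check that $s_1+s_2<1$.

This is clear for $j=1$. If $j\geq3$, then $n\geq12$ and $s_1<1/2$. As $j$ is odd, we have $j=3$ for $n\leq16$ and $j\leq5$ for $n\leq23$, so $s_2\leq1/2$ in this range. For $n\geq24$, we have $s_1<1/4$ and $s_2\leq(n/3-2)2^{-n/8}\leq3/4$.

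\smallskip
\emph{Case 2: $V_B=V$ for a pair $B\ni x_0$.} Let $\bE$ be its subfield, and put $d=n/2\geq4$ and $w=|\Aut\bE|$. Since $\dim V\geq d$ by Lemma \ref{dual}, the space $V$ consists of \emph{all} functions on the set $\Omega_{\bE}$ of translates of $B$.

It suffices to find $\chi\in X$ such that $a_\chi$ is primitive on $\Omega_{\bE}$ and $\partial_B\chi\notin\Sigma_B$. For then \eqref{all} places $\supp\ell$ inside a translate of $B$, and we conclude by \eqref{point} and Lemma \ref{pairs}. If $w=d$, then $\Sigma_B$ is empty, and the characteristic function of a point will do.

Suppose that $w\leq d/2$, and let $j$ now be the number of involutions in $\Aut\bE$. A point of $\Omega_{\bE}$ lies in $j$ pairs and in at most $(d-1-j)/2$ other minimal blocks. Counting the two constants once, we find that the number of non-primitive functions on $\Omega_{\bE}$ is at most
$$I:=2+j\,(2^{d/2}-2)+\tfrac12(d-1-j)(2^{\lfloor d/3\rfloor}-2).$$
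By Lemma \ref{pairs}, it remains to verify that
\begin{equation}\label{I}
I<2^d/(d-w+1).
\end{equation}
If $w$ is odd, then $j=0$. For $d=4,\dots,8$ we get $I=2,2,7,8,9$, and for $d\geq9$ we have $I\leq d\,2^{d/3-1}$. In each case $I<2^d/d$. If $w$ is even and $d<12$, the bound $j\leq w-1$ gives the following table.
$$\begin{array}{c|ccccc}
(d,w)&(4,2)&(6,2)&(8,2)&(8,4)&(10,2)\\ \hline
I\leq&4&12&22&48&56\\
2^d/(d-w+1)&16/3&64/5&256/7&256/5&1024/9
\end{array}$$
If $w$ is even and $d\geq12$, then $j\leq d/2-1$, and so
$$(d-w+1)\,2^{-d}I\leq(d-1)\left((d/2-1)2^{-d/2}+(d/4)2^{-2d/3}\right).$$
The right hand side is $4048/4096$ for $d=12$ and decreases from there on. This proves \eqref{I}.
\end{proof}

\section{Fields of large degree with few complex places}

In the presence of complex places, \eqref{all} holds only for most translates. A large degree leaves enough room to absorb the error.

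\begin{prop}\label{few}
The conclusion of Proposition \ref{real} also holds if $n>2^{15}$ and $r_2<n/24$.
\end{prop}

\begin{proof}
Let $\Delta\subseteq\Omega$ have three elements. Call $a\in V$ \emph{flat along $\Delta$} if the set
$$\{g\in G:\ g\Delta\subseteq\Omega^c\text{ and $a$ is not constant on }g\Delta\}$$
has measure at most $1/6$. We claim that
\begin{equation}\label{flat}
\Pr\nolimits_{a\in V}(a\text{ is flat along }\Delta)\leq(3/4)^{n/36}<n^{-8}.
\end{equation}
Put $t=\lceil n/36\rceil$. Choose $g_1,\dots,g_t$ in turn, with $g_i$ uniform among those $g$ for which $g\Delta$ lies in $\Omega^c$ and misses $g_1\Delta,\dots,g_{i-1}\Delta$. These $g$ form a set of measure at least
$$1-6r_2/n-9(i-1)/n\geq1/2.$$
So a given flat vector is constant on each $g_i\Delta$ with probability at least $(2/3)^t$. For given $g_1,\dots,g_t$, Lemma \ref{codim} shows that a random vector of $V$ has this property with probability at most $2^{-t}$. Comparing the two estimates gives the first inequality in \eqref{flat}. The second follows from $n>2^{15}$.

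Call a pair $B\ni x_0$ \emph{exceptional} if $|\partial_BX|<n^4$. There is at most one exceptional pair. For if $B$ and $B'$ were two, more than $n^{-8}|X|$ characters would be killed by both $\partial_B$ and $\partial_{B'}$. Their signatures are constant on every real translate of $B\cup B'$, contrary to \eqref{flat}.

Now choose $\chi\in X$ at random. By Lemma \ref{pairs}, the condition $\partial_B\chi\notin\Sigma_B$ holds with probability at least $2/n$ if $B$ is exceptional, and it fails with probability at most $n^{-3}$ otherwise. There are fewer than $n$ pairs through $x_0$ and fewer than $n^3$ sets $\Delta$. Since
$$2/n-n\cdot n^{-3}-n^3\cdot n^{-8}>0,$$
some $\chi$ satisfies $\partial_B\chi\notin\Sigma_B$ for all $B$ and has a signature that is flat along no $\Delta$.

Let $\ell\subseteq W_\chi$ be an $\bL$-line, with $\zeta_{\bL}=\zeta_{\bK}$. By Lemma \ref{constant}, $a_\chi$ would be flat along any three points of $\supp\ell$. So $|\supp\ell|\leq2$. Suppose that the support has two points and is not a block. Then the supports of $\ell$ and of some translate $h\ell$ meet in exactly one point. Applying Lemma \ref{constant} to both lines, we find that $a_\chi$ is flat along the union of their supports, because $4r_2/n<1/6$. This is impossible. Hence $\supp\ell$ is a point or a pair, and $\bL\cong\bK$ by \eqref{point} and Lemma \ref{pairs}.
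\end{proof}

\section{Characters that become invariant over the Galois closure}

We now prepare for case (a). A character that comes from a subfield becomes invariant, over the Galois closure, under the Galois group of that subfield. In this section we bound the failure of the converse.

\begin{se}\label{Xi}
Let $\bN$ be the Galois closure of $\bK/\Q$. Let $\bE$ be a maximal proper subfield of $\bK$, put $e=[\bK:\bE]$, and let $2^l$ be the exact power of $2$ that divides $e$. Let $\Xi_{\bE}$ be the group of characters of $\bK$ of $2$-power order whose restriction to $G_{\bN}$ is invariant under conjugation by $G_{\bE}$. Let $\Xi_{\bE}^0$ be the subgroup of those that extend to $G_{\bE}$.

We need two facts about finite groups.
\begin{enumerate}
\item[(F1)] An abelian $2$-quotient of a permutation group of degree $d$ has order at most $2^{d/2}$ (Kov\'acs and Praeger \cite{KP}).
\item[(F2)] The Schur multiplier of a finite simple group can be generated by two elements (by the classification; see the tables in \cite{Atlas}).
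\end{enumerate}
\end{se}

\begin{prop}\label{invariant}
The group $\Xi_{\bE}/\Xi^0_{\bE}$ has exponent at most $2^ln$ and order at most $2^{n/2+2l^3}$.
\end{prop}

\begin{proof}
Let $\chi\in\Xi_{\bE}$, and let $\eta$ be its composite with the transfer from $G_{\bE}$ to $G_{\bK}$. On $G_{\bN}$, the character $\eta$ is a product of $e$ conjugates of $\chi$ under $G_{\bE}$, so it equals $\chi^e$. Hence $\chi^e\eta^{-1}$ is a character of $\Gal(\bN/\bK)\subseteq S_n$ of $2$-power order. This order is at most $n$, because the same is true for elements of $2$-power order in $S_n$. This bounds the exponent.

Let $\bM$ be the Galois closure of $\bK/\bE$. Then $D=\Gal(\bM/\bE)$ is a primitive group of degree $e$, with point stabilizer $H=\Gal(\bM/\bK)$. Fix $g\in G_{\bE}\setminus G_{\bK}$, so that $g$ and $G_{\bK}$ generate $G_{\bE}$. For $\chi\in\Xi_{\bE}$, the restriction of $\chi_{gx_0}/\chi$ to $G_{\bM}$ is a character of $\Gal(\bN/\bM)$. This group acts faithfully on $n-e$ points. By (F1), the subgroup
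$$\Xi':=\{\chi\in\Xi_{\bE}:\ \theta:=\chi|_{G_{\bM}}\text{ is $G_{\bE}$-invariant}\}$$
has index at most $2^{(n-e)/2}$. It remains to prove that $[\Xi':\Xi^0_{\bE}]\leq2^{e/2+2l^3}$.

Let $S$ be a minimal normal subgroup of $D$, and let $\widetilde S$ be its preimage in $G_{\bE}$. As $S$ is transitive, we have $G_{\bE}=\widetilde SG_{\bK}$. Suppose that $\widetilde S$ has a $G_{\bK}$-invariant character $\tilde\theta$ that agrees with $\chi$ on $\widetilde S\cap G_{\bK}$. Then $sh\mapsto\tilde\theta(s)\chi(h)$ extends $\chi$ to $G_{\bE}$, so $\chi\in\Xi_{\bE}^0$. We count the obstructions to finding $\tilde\theta$.

Let $\mu$ be the group of roots of unity of $2$-power order. The obstruction to extending $\theta$ to a homomorphism $\widetilde S\to\mu$ is its transgression in $H^2(S,\mu)$. This class is $D$-invariant. It vanishes on $S\cap H$, which has index $e$ in $S$, so it is killed by $2^l$. Let $\Xi''\subseteq\Xi'$ be the kernel of this obstruction.

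\smallskip
\emph{Suppose that $S$ is not abelian.} Then $S$ is a power of a non-abelian simple group $T$, and $H^2(S,\mu)$ is the corresponding power of $H^2(T,\mu)$. Since $D$ permutes the factors transitively, an invariant class is determined by one component. So (F2) gives $[\Xi':\Xi'']\leq2^{2l}$.

For $\chi\in\Xi''$, the extension $\tilde\theta$ is unique, because $S$ is perfect. It is therefore invariant. The map $\chi\mapsto\chi/\tilde\theta$ is a homomorphism $\Xi''\to\Hom(S\cap H,\mu)$ whose kernel lies in $\Xi^0_{\bE}$. By (F1), its target has order at most $2^{e/2}$.

\smallskip
\emph{Suppose that $S$ is abelian.} Then $S$ is elementary abelian of order $e$, the intersection $S\cap H$ is trivial, and $H$ acts faithfully on $S$. For $\chi\in\Xi''$, the extensions of $\theta$ form a torsor under $\Hom(S,\mu)$. The obstruction to finding an invariant one is a homomorphism $\Xi''\to H^1(H,\Hom(S,\mu))$ whose kernel lies in $\Xi^0_{\bE}$.

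If $e$ is odd, both cohomology groups vanish. If $e=2^l$, then $H^2(S,\mu)$ has order $2^{l(l-1)/2}$. A Sylow $2$-subgroup of $H\subseteq\mathrm{GL}_l(\F_2)$ needs at most $l(l-1)/2$ generators. Restricting to it, we get $|H^1(H,\Hom(S,\mu))|\leq2^{l^2(l-1)/2}$. Hence $[\Xi':\Xi^0_{\bE}]\leq2^{l^3}$.
\end{proof}

\section{Fields with enough complex places}

\begin{se}
Let $\Gamma$ be the Galois group of the compositum of all $\Z_2$-extensions of $\bK$, written additively. It is a free $\Z_2$-module of finite rank, and its characters are unramified outside $2$. Put $\cO=\cO_{\bK}\otimes\Z_2$. The reciprocity map $\vartheta_{\bK}$ gives a $\Z_2$-linear map
$$\iota\colon\cO\to\Gamma\colon t\mapsto\vartheta_{\bK}(\exp4t).$$
By class field theory, its image $\Lambda$ is open and its kernel is $\cO\cap\mathcal U$, where $\mathcal U\subseteq\bK\otimes\Q_2$ is the $\Q_2$-span of the logarithms of the global units \cite[Ch.\ X, \S3]{NSW}. (For a different anabelian use of this description, see \cite{Shimizu}.)

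Let $Y$ be the character group of the finite group $\Gamma/2^{60}\Lambda$. Since $\exp(2^{62}\cO)=1+2^{62}\cO$, it consists of characters modulo $2^{62}$.
\end{se}

\begin{lem}\label{index}
Let $\bK$ be as in case \textup{(a)} of Theorem \ref{main}. For every maximal proper subfield $\bE$, we have $[Y:Y\cap\Xi_{\bE}]\geq n$.
\end{lem}

\begin{proof}
Keep the notation of \ref{Xi}. Let $\Tr$ be the trace from $\bK$ to $\bE$, regarded as an endomorphism of $\bK\otimes\Q_2$. It preserves both $\cO$ and $\mathcal U$. Put $\cO^0=\cO\cap\ker\Tr$ and $\Lambda^0=\iota(\cO^0)$, and let $r$ be the rank of $\Lambda^0$.

The space $\mathcal U\cap\ker\Tr=(e-\Tr)\,\mathcal U$ is spanned by logarithms of units of relative norm $1$. By Dirichlet's theorem, these units have rank $(n-r_2)-(n/e-r_2(\bE))$. Since $\cO^0$ has rank $n-n/e$ and $r_2\geq e\,r_2(\bE)$, we get
$$r\geq r_2-r_2(\bE)\geq r_2/2>0.$$

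The module $\Lambda/\Lambda^0$ is a quotient of $\cO/\cO^0$, so it has $n/e$ generators. Its torsion is killed by $e$. Indeed, if $t\in\cO$ has a non-zero multiple in $\cO^0+\mathcal U$, then $\Tr t\in\cO\cap\mathcal U$, so that $e\,\iota(t)=\iota(et-\Tr t)\in\Lambda^0$. Hence $\Lambda$ has a basis $(\lambda_i)$ such that $\Lambda^0$ is spanned by $2^{b_1}\lambda_1,\dots,2^{b_r}\lambda_r$, where
$$b_i\leq l\quad\text{and}\quad\textstyle\sum b_i\leq ln/e\leq n/2.$$
Let $R$ be the group of restrictions to $\Lambda^0$ of the characters in $Y$. It is dual to the image of $\Lambda^0$ in $\Lambda/2^{60}\Lambda$. So it has exponent at least $2^{60-l}$ and order at least $2^{60r-n/2}$.

On ideles, a character in $\Xi^0_{\bE}$ factors through the norm to $\bE$, so it is trivial on $\exp(4\cO^0)$. The image $R'$ of $Y\cap\Xi_{\bE}$ in $R$ is therefore a subquotient of $\Xi_{\bE}/\Xi_{\bE}^0$. It suffices to show that $[R:R']\geq n$, and we use Proposition \ref{invariant}.

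If $n\leq2^{15}$, comparing exponents gives
$$[R:R']\geq 2^{60-2l}/n\geq2^{60}/n^3\geq n.$$
If $n>2^{15}$, then $r\geq n/48$, and comparing orders gives
$$\log_2[R:R']\geq60r-n-2l^3\geq n/4-2(\log_2n)^3\geq\log_2n.$$
The last inequality holds for $n=2^{15}$, where it reads $8192-6750\geq15$, and hence for all larger $n$.
\end{proof}

The final step below is an instance of Solomatin's criterion on ``line-free'' orbits \cite{Sol}, which abstracts the proof of \cite[Thm.\ 10.1]{CdSLMS}.

\begin{prop}\label{complex}
Let $\bK$ be as in case \textup{(a)} of Theorem \ref{main}. There is a character $\chi$ of $\Gamma$, modulo $2^{63}$, such that $\bL\cong\bK$ whenever $W_\chi$ has an $\bL$-line.
\end{prop}

\begin{proof}
The field $\bK$ has fewer than $n$ maximal proper subfields. By Lemma \ref{index}, some $\psi\in Y$ lies in none of the groups $\Xi_{\bE}$. The stabilizer of $\psi|_{G_{\bN}}$ in $G$ is then $G_{\bK}$. In other words, the $n$ characters $\psi_x$ are distinct on $G_{\bN}$. Since $\Gamma$ is free, it has a character $\chi$ with $\chi^2=\psi$. This character is trivial on $2^{61}\Lambda$, so it is a character modulo $2^{63}$.

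The image of $G_{\bN}$ in $\mathrm{GL}(W_\chi)$ is a finite abelian $2$-group $A$, which acts through the characters $\chi_x$. Let $\ell$ be an $\bL$-line, and let $A_\ell$ be its stabilizer in $A$. The $A$-translates of $\ell$ are independent, so their span is induced from a character of $A_\ell$. It thus contains every extension of that character to $A$. If $A_\ell\neq A$, two of these extensions have the same square, contrary to the choice of $\psi$. So $A$ stabilizes $\ell$. As the $\chi_x$ are distinct on $A$, we get $\ell=\C e_x$ for some $x$, and \eqref{point} applies.
\end{proof}

In view of \ref{lines}, Propositions \ref{real}, \ref{few} and \ref{complex} together prove Theorem \ref{main}. \qed

\part{QSM-SYSTEMS OF FINITE LEVEL}

\section{A QSM-system for a ray class group}

\begin{df}\label{system}
Fix $m\geq1$. Let $J=J_{\bK}$ be the group of fractional ideals prime to $m$, and let $P=P_{\bK}$ be the kernel of $J\to C:=C_{\bK,m}$. Let $\mathcal T$ be the universal $C^*$-algebra generated by isometries $\mu_{\p}$, for the primes $\p\nmid m$, such that $\mu_{\p}$ commutes with $\mu_{\q}$ and $\mu_{\q}^*$ whenever $\p\neq\q$. Define
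$$A_{\bK,m}:=\mathcal T\rtimes\widehat C,\qquad u_\chi\mu_{\p}u_\chi^*=\chi(\p)\mu_{\p},$$
where the $u_\chi$ are the unitaries of the crossed product. The time evolution is
$$\sigma_{\bK,t}(\mu_{\p})=N(\p)^{it}\mu_{\p},\qquad\sigma_{\bK,t}(u_\chi)=u_\chi.$$
\end{df}

\begin{remark}[Comparison with the full system]
Equivalently, $A_{\bK,m}$ is the crossed product for the action of the integral ideals prime to $m$ on the space $C\times\prod_{\p\nmid m}(\Z_{\geq0}\cup\{\infty\})$. One obtains it from the algebra of Ha and Paugam \cite{HP}, used in \cite{CM}, in two steps. First take invariants under the Galois symmetries that fix the ray class field. Then cut down to the adeles that are units at the primes dividing $m$.

Every ray class contains infinitely many primes, so the bare algebra $A_{\bK,m}$ depends only on the abstract group $C$. This contrasts with the theorem of \cite{KT} for the full algebra, and it is why we keep the time evolution.
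\end{remark}

\section{From QSM-isomorphism to reciprocity isomorphism}

For the full Bost--Connes system, Takeishi used finite-dimensional representations to recover the totally positive principal ideals with their norms \cite{T1}, and the next layer of primitive ideals to recover the primes \cite{T2}. We adapt both ideas.

\begin{prop}\label{qsm}
For any $m\geq1$, condition \textup{(ii)} of Theorem \ref{main2} implies condition \textup{(iv)}.
\end{prop}

\begin{proof}
Write $A=A_{\bK,m}$, and let $\varphi\colon A\isomto A_{\bL,m}$ be the given isomorphism.

\smallskip
\emph{Step 1: the group $P$ and its norm.} Let $\mathcal I$ be the ideal generated by the projections $f_{\p}=1-\mu_{\p}\mu_{\p}^*$. Then $A/\mathcal I$ is the crossed product for the free translation action of $\widehat C$ on $\widehat J$. So its irreducible representations have dimension $|C|$, and its spectrum is $\widehat J/\widehat C=\widehat P$. An isometry of a finite-dimensional space is unitary, so $\mathcal I$ is the common kernel of the finite-dimensional representations of $A$. Hence $\varphi$ respects $\mathcal I$ and induces a homeomorphism $\Phi\colon\widehat P_{\bL}\isomto\widehat P_{\bK}$. It intertwines the flows that come from the time evolutions, which are the translations by the characters $N^{it}$.

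The group $\widehat P$ is a product of circles. So every continuous map from $\widehat P$ to the circle has the form $\xi\mapsto\xi(\fa)e^{ih(\xi)}$, with a unique $\fa\in P$ and a continuous real function $h$. Thus $\Phi$ induces a group isomorphism $\Psi\colon P_{\bK}\isomto P_{\bL}$ with
$$\Phi(\xi)(\fa)=\xi(\Psi\fa)\,e^{ih_{\fa}(\xi)}.$$
Evaluating along a flow line, we see that $t\,(\log N(\fa)-\log N(\Psi\fa))$ is bounded for $t\in\R$. So $\Psi$ preserves norms.

\smallskip
\emph{Step 2: the primes.} Call an irreducible representation $\pi$ of $A$ \emph{special} if it is infinite-dimensional and $\pi(\mathcal I)$ consists of compact operators. Then $\pi(\mathcal I)\neq0$, so $\pi(\mathcal I)$ is the algebra of all compact operators. Let $Z_\pi\subseteq\widehat P$ be the spectrum of $A/(\mathcal I+\ker\pi)$. These notions are preserved by $\varphi$.

Let $\pi$ be special. Choose $\p$ with $\pi(f_{\p})\neq0$, and let $W$ be the range of this projection; it has finite dimension. The projection $f_{\p}$ commutes with the subalgebra $A^{\p}$ generated by the $u_\chi$ and the $\mu_{\q}$ for $\q\neq\p$. So $W$ carries a representation $\omega$ of $A^{\p}$. The spaces $\pi(\mu_{\p})^jW$, for $j\geq0$, are mutually orthogonal, and their sum is invariant under $A$. Hence $\pi$ acts on $\ell^2(\Z_{\geq0})\otimes W$ by
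$$\mu_{\p}\mapsto\text{shift}\otimes1,\qquad\mu_{\q}\mapsto1\otimes\omega(\mu_{\q}),\qquad u_\chi\mapsto\operatorname{diag}(\chi(\p)^j)_j\otimes\omega(u_\chi),$$
and $\omega$ is irreducible. Conversely, for every $\p$, the algebra $A^{\p}$ has finite-dimensional irreducible representations, and these formulas turn each of them into a special representation.

The joint spectrum of the commuting unitaries $\omega(\mu_{\q})$ is a single orbit of $\widehat C$. Modulo compact operators, the joint spectrum of all the $\pi(\mu_{\q})$, now including $\q=\p$, is the product of this orbit with the full circle in the coordinate $\p$. Its image in $\widehat P$ is $Z_\pi$. So $Z_\pi$ is a coset of the subgroup
$$\{\fa\mapsto z^{v_{\p}(\fa)}:\ |z|=1\}.$$
By weak approximation, $v_{\p}(P)=\Z$. Hence $Z_\pi$ is a circle, and evaluation at $\fa\in P$ has degree $\pm v_{\p}(\fa)$ on it, with a sign that depends only on the orientation.

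\smallskip
\emph{Step 3: conclusion.} By Step 2, for every prime $\p\nmid m$ of $\bK$ there is a prime $\p'\nmid m$ of $\bL$ with $v_{\p'}\circ\Psi=\pm v_{\p}$, and conversely. As $P$ has finite index in $J$, distinct primes give non-proportional valuations on $P$. So $\p\mapsto\p'$ is a bijection, and $\p\mapsto(\p')^{\pm1}$ defines an isomorphism $J_{\bK}\isomto J_{\bL}$ that extends $\Psi$. It preserves norms on a subgroup of finite index, and hence everywhere. In particular, all signs are positive. Since it maps $P_{\bK}$ onto $P_{\bL}$, we obtain (iv).
\end{proof}

\section{Proof of Theorem \ref{main2}}

Clearly (i) implies (ii), and (ii) implies (iv) by Proposition \ref{qsm}.

Assume (iv). The isomorphism of ray class groups gives a bijection $\chi\mapsto\chi'$ between the characters modulo $m$, such that $L_{\bK}(\chi,s)$ and $L_{\bL}(\chi',s)$ have the same Euler factor at every rational prime not dividing $m$. By \ref{lines}, the two induced representations are isomorphic. So the $L$-series are equal, and (iii) holds.

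Assume (iii). In each of the two sets, the zeta function is the only member with a pole at $s=1$, so $\zeta_{\bK}=\zeta_{\bL}$. The character of Theorem \ref{main} can be taken modulo $m$, so its $L$-series is also an $L$-series of $\bL$. Therefore $\bK\cong\bL$. \qed

\begin{thebibliography}{99}

\bibitem{AF} J.~V. Armitage and A.~Fr\"ohlich, \emph{Classnumbers and unit signatures}, Mathematika \textbf{14} (1967), 94--98.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{CdSLMS} G.~Cornelissen, B.~de~Smit, X.~Li, M.~Marcolli and H.~Smit, \emph{Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory \textbf{5} (2019), art.~7.

\bibitem{CLMS} G.~Cornelissen, X.~Li, M.~Marcolli and H.~Smit, \emph{Reconstructing global fields from dynamics in the abelianized Galois group}, arXiv:1706.04517.

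\bibitem{CM} G.~Cornelissen and M.~Marcolli, \emph{Quantum statistical mechanics, $L$-series and anabelian geometry}, arXiv:1009.0736.

\bibitem{DV} D.~S. Dummit and J.~Voight, \emph{The $2$-Selmer group of a number field and heuristics for narrow class groups and signature ranks of units}, arXiv:1702.00092.

\bibitem{G} F.~Ga{\ss}mann, \emph{Bemerkungen zur vorstehenden Arbeit von Hurwitz}, Math. Z. \textbf{25} (1926), 665--675.

\bibitem{HP} E.~Ha and F.~Paugam, \emph{Bost--Connes--Marcolli systems for Shimura varieties I}, Int. Math. Res. Pap. (2005), no.~5, 237--286.

\bibitem{KP} L.~G. Kov\'acs and C.~E. Praeger, \emph{Finite permutation groups with large abelian quotients}, Pacific J. Math. \textbf{136} (1989), 283--292.

\bibitem{KT} Y.~Kubota and T.~Takeishi, \emph{Reconstructing the Bost--Connes semigroup actions from K-theory}, arXiv:1709.03281.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second ed., Springer, 2008.

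\bibitem{Onabe} M.~Onabe, \emph{On the isomorphisms of the Galois groups of the maximal abelian extensions of imaginary quadratic fields}, Natur. Sci. Rep. Ochanomizu Univ. \textbf{27} (1976), 155--161.

\bibitem{Perlis} R.~Perlis, \emph{On the equation $\zeta_K(s)=\zeta_{K'}(s)$}, J. Number Theory \textbf{9} (1977), 342--360.

\bibitem{Pin} M.~Pintonello, \emph{Characterizing number fields with quadratic $L$-functions}, ALGANT master thesis, Padova and Leiden, 2018.

\bibitem{Shimizu} R.~Shimizu, \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355.

\bibitem{Smit} H.~Smit, \emph{$L$-series and isomorphisms of number fields}, arXiv:1901.06198.

\bibitem{Sol} P.~Solomatin, \emph{A note on representations of finite groups with a view towards the Neukirch--Uchida theorem}, arXiv:2611.39872.

\bibitem{T1} T.~Takeishi, \emph{Irreducible representations of Bost--Connes systems}, arXiv:1412.6900.

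\bibitem{T2} T.~Takeishi, \emph{Primitive ideals and K-theoretic approach to Bost--Connes systems}, arXiv:1511.02662.

\bibitem{Zheng} Z.~Zheng, \emph{Mono-reconstruction of number fields via $L$-series}, arXiv:2612.20957.

\end{thebibliography}

\end{document}
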